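\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pr}{\mathbb P}
\newcommand{\ind}{\mathbf 1}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Survival criteria for frog models]
{A short proof of the survival criteria for nonhomogeneous random walk systems on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the frog model on $\Z$ with one particle at each site $n\ge0$, whose drift and
geometric lifespan depend on $n$. We give a short proof of the local survival theorem of
Bertacchi, Machado and Zucca, together with their theorems on global survival and local
extinction, their 0--1 law and their phase diagram. Everything follows from the Borel--Cantelli
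lemmas, a union bound and one two-sided inequality for a hitting probability. The same argument
replaces their sufficient conditions for local survival and extinction by a single series test
which, given infinite activation, is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Place one particle at each site of $\N=\{0,1,2,\dots\}$. Only the particle at $0$ is initially
active; each of the others is activated the first time an active particle reaches its site. From
then on, at each step, the particle from $n$ moves one unit to the left with probability $p_nl_n$,
moves one unit to the right with probability $p_n(1-l_n)$, and dies with probability $1-p_n$. This
is the model of Bertacchi, Machado and Zucca \cite{BMZ}, and we keep their standing assumptions:
$l_n\in(0,1)$, $p_n\in[0,1]$, $p_0>0$, and $l_n\ne1/2$ whenever $p_n=1$.

Write $B_\infty$ for the event that every particle is activated, and $L_0$ for the event that the
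origin receives infinitely many visits. One speaks of \emph{infinite activation} if
$\pr(B_\infty)>0$, of \emph{local survival} if $\pr(L_0)>0$, and of \emph{local extinction} if
$\pr(L_0)=0$. \emph{Global survival} means that, with positive probability, living active particles
are present at all times. It is implied by infinite activation.

Recurrence of such systems was studied in \cite{TW} for simple random walks on $\Z^d$ and in
\cite{GS} for walks with drift on $\Z$; for geometric lifespans see \cite{AMP}. The central result
of \cite{BMZ} is the local survival theorem \cite[Theorem 3.5]{BMZ}. It rests on a global survival
theorem \cite[Theorem 3.3]{BMZ} and, combined with an extinction theorem \cite[Theorem 3.4]{BMZ},
gives the phase diagram for polynomially decaying parameters. (Results are numbered as in the arXiv
versions throughout.) The closest later work is by Rosenberg \cite{R}, who found a sharp criterion
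for immortal particles with decreasing left drifts, and by Carvalho and Machado \cite{CM}, who
treat symmetric walks with i.i.d.\ survival parameters. Neither setting contains that of \cite{BMZ}.

We use the construction of \cite{BMZ}. Let $\{Z^n\}_{n\in\N}$ be independent killed random walks,
where $Z^n$ starts at $n$ and has the transition probabilities above. The particle from $n$ follows
$Z^n$ from the moment of its activation. Let $a_n$ and $b_n$ be the probabilities that $Z^n$ ever
visits $n+1$ and $n-1$ respectively. By the strong Markov property and translation invariance,
\begin{equation}\label{eq:hit}
\pr(Z^n\text{ visits }n+k)=a_n^k,\qquad \pr(Z^n\text{ visits }n-k)=b_n^k\qquad(k\ge1).
\end{equation}
Each walk is mortal or transient, so it visits $0$ finitely often almost surely. Hence, up to a
null set, $L_0$ is the event that infinitely many different particles visit $0$, which is written
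$\{A_n\text{ i.o.}\}$ in \cite{BMZ}.

The paper is arranged as follows. Section~\ref{sec:immortal} states the 0--1 law for immortal
particles. Section~\ref{sec:mortal} contains the two general results, Theorem~\ref{th:global} on
activation and Theorem~\ref{th:local} on visits to the origin, with the theorems of \cite{BMZ} as
corollaries. Section~\ref{sec:final} compares the two proofs, and shows that a hypothesis left
implicit in \cite[Theorem 3.5(2)]{BMZ} cannot be dropped. The proofs are collected in
Section~\ref{sec:proofs} and use no result from the papers cited.

The new ingredient is Lemma~\ref{lem:key}, with the series test that it yields. The probabilistic
steps have precedents. Summing the probabilities that a site is missed from the left, and sending
the first particle across an initial segment, is the argument of \cite[Section 2]{R}. The bound of
a product by a power of its largest factor is used in the same way in \cite[Theorem 2.7(I)]{JMZ}.
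The Borel--Cantelli lemmas are applied to the returns in \cite{BMZ}, and they are applied to all
the walks at once, activated or not, in \cite[Theorem 1.7]{CM}. The quantity $r_n$ below and its
order of magnitude in the polynomial case come from \cite{BMZ}.

\section{Immortal particles}\label{sec:immortal}

When no particle dies and all drifts have the same sign, the result is as follows.

\begin{teo}[{\cite[Theorem 2.1]{BMZ}}]\label{th:immortal}
Let $p_n=1$ for all $n$.
\begin{enumerate}
\item If $l_n<1/2$ for all $n$, then $\pr(L_0)$ is $0$ or $1$ according as
$\sum_n\big(l_n/(1-l_n)\big)^n$ converges or diverges.
\item If $l_n>1/2$ for all $n$, then $L_0=B_\infty$ up to a null set.
\end{enumerate}
\end{teo}

The original proof of this statement is already only a few lines long. The point of the next
section is that the general case can be treated almost as quickly.

\section{Mortal particles}\label{sec:mortal}

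Now let $p_n\in[0,1]$, so that immortal particles and mixed drifts are allowed. Put
$\Delta_n=1-p_n$, $\delta_n=1/2-l_n$ and
\[
r_n=\sqrt{2\Delta_n+4\delta_n^2}+2\delta_n,\qquad s_n=\sqrt{2\Delta_n+4\delta_n^2}-2\delta_n .
\]
These nonnegative numbers measure how hard it is for $Z^n$ to travel to the left and to the right
respectively. Reflecting the walk exchanges them.

\subsection{Global survival}

A set $S\subseteq\N$ has \emph{bounded gaps} if, for some $G$, any $G$ consecutive elements of
$\N$ include a point of $S$.

\begin{teo}\label{th:global}
If $\sum_{k\in S}s_k^L<\infty$ for some integer $L\ge1$ and some set $S$ with bounded gaps, then
$\pr(B_\infty)>0$.
\end{teo}

\begin{cor}[{\cite[Theorem 3.3]{BMZ}}]\label{cor:global}
Let $\{\mathcal B_n\}_{n\in\N}$ be pairwise disjoint subsets of $\N$ of cardinality $L\ge1$, with
union $S$, such that $\sup_n(\max\mathcal B_{n+1}-\min\mathcal B_n)<\infty$ and
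\[
\sum_{k\in S}\Delta_k^{L/2}<\infty,\qquad \sum_{k\in S\colon p_kl_k>1/2}(l_k-1/2)^L<\infty .
\]
Then $\pr(B_\infty)>0$. In particular, there is global survival.
\end{cor}

\subsection{Local survival and extinction}

Given infinite activation, one series decides the local behaviour.

\begin{teo}\label{th:local}
The series $\sum_{n\ge1}b_n^n$ and $\sum_{n\ge1}e^{-nr_n}$ converge or diverge together. If they
converge, then $\pr(L_0)=0$. If they diverge, then $L_0=B_\infty$ up to a null set.
\end{teo}

The convergent case gives the extinction theorem. In part (1), the further assumption
$\delta_n\wedge0\to0$ of \cite{BMZ} is not needed.

\begin{cor}[{\cite[Theorem 3.4]{BMZ}}]\label{cor:ext}
There is local extinction if
\begin{equation}\label{eq:ext}
\sum_{n\ge1}\bigg(\frac{2p_nl_n}{1+\sqrt{1-4p_n^2l_n(1-l_n)}}\bigg)^n<\infty,
\end{equation}
and also under each of the following conditions:
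\begin{enumerate}
\item $\liminf_n nr_n/\log n>1$;
\item $\sum_n\big(p_n\min(1,2l_n)\big)^n<\infty$;
\item $\sum_np_n^n<\infty$.
\end{enumerate}
\end{cor}

The divergent case gives the local survival theorem.

\begin{cor}[{\cite[Theorem 3.5]{BMZ}}]\label{cor:surv}
Assume the hypotheses of Corollary~\ref{cor:global}, or merely that $\pr(B_\infty)>0$. Let
$\mathcal O$ be any infinite subset of $\N$. Each of the following conditions implies local survival:
\begin{enumerate}
\item $\liminf_{k\to\infty,\,k\in\mathcal O}kr_k<\infty$;
\item $r_k\le(\log k)/k$ for all large $k\in\mathcal O$, where
$\sum_{k\in\mathcal O\setminus\{0\}}1/k=\infty$;
\item for some $L\ge1$,
\[
\sum_{k\in\mathcal O\colon p_k(1-l_k)>1/2}k^L\delta_k^L+\sum_{k\in\mathcal O}k^L\Delta_k^{L/2}<\infty .
\]
\end{enumerate}
\end{cor}

In \cite{BMZ} there is a sequence of disjoint nonempty blocks. The even-numbered ones satisfy the
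hypotheses of Corollary~\ref{cor:global}, and $\mathcal O$ is the union of the odd-numbered ones.
Here $\mathcal O$ may overlap the blocks used for activation. The divergence of
$\sum_{k\in\mathcal O}1/k$ in (2) is used in the proof in \cite{BMZ}, although it is not listed in
the statement. It is automatic when the blocks are arranged from left to right, since $\mathcal O$
then has bounded gaps. Without it, (2) is false (Example~\ref{ex:sparse}).

Finally, we recover the phase diagram.

\begin{cor}[{\cite[Corollary 3.6]{BMZ}}]\label{cor:power}
Let $\alpha,\beta>0$ and $1-p_n\sim n^{-\beta}$. There is global survival in both cases below.
\begin{enumerate}
\item If $l_n-1/2\sim n^{-\alpha}$, local survival holds exactly when $\beta\ge\min(2,1+\alpha)$.
\item If $1/2-l_n\sim n^{-\alpha}$, local survival holds exactly when $\alpha\ge1$ and $\beta\ge2$.
\end{enumerate}
\end{cor}

\section{Final remarks}\label{sec:final}

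The proof in \cite{BMZ} computes $a_n$ and $b_n$ by generating functions, and obtains activation
from an infinite product over a chain of blocks. The three conditions for local survival are then
handled separately. The first two need a lemma on series of the form $\sum(1-x_n)^n$ and a
refinement, whose computation is omitted there, of an asymptotic expansion of $b_n$. The third
needs a second infinite product argument.

Here a union bound takes the place of the first product. The second is not needed, because
condition (3) turns out to be a special case of condition (1). The expansion and its refinement are
replaced by Lemma~\ref{lem:key}, which holds for all values of the parameters and is read directly
from the first-step equation. This uniformity matters for left drifts: the remainder in the
expansion of \cite{BMZ} is $o\big(\sqrt{2\Delta_n+4\delta_n^2}\,\big)$, and such a term need not be
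small compared with $r_n$ when $\delta_n<0$. We do not revisit the complementary propositions of
\cite{BMZ} on activation, or its remarks on random environments.

The following example justifies the form of Corollary~\ref{cor:surv}(2).

\begin{exmp}\label{ex:sparse}
Let $p_k=1$ for all $k$ and $\mathcal O=\{2^j\colon j\ge1\}$. Put $\delta_k=(\log k)/(4k)$ on
$\mathcal O$ and $\delta_k=1/4$ elsewhere. The singletons of $\N\setminus\mathcal O$, in increasing
order, satisfy the hypotheses of Corollary~\ref{cor:global}, and $r_k=(\log k)/k$ on $\mathcal O$.
However, $\sum_ke^{-kr_k}\le\sum_j2^{-j}+\sum_ke^{-k}<\infty$, so there is local extinction by
Theorem~\ref{th:local}.
\end{exmp}

\section{Proofs}\label{sec:proofs}

We start with the inequality on which both general theorems depend.

\begin{lem}\label{lem:key}
For every $n$,
\[
1-2r_n\le b_n^2\le\frac1{1+2r_n}.
\]
By reflection, the same holds with $s_n,a_n$ in place of $r_n,b_n$.
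\end{lem}

\begin{proof}
We drop the index $n$. Conditioning on the first step gives $b=pc$, where $c=l+(1-l)b^2$; in
particular $b\le c\le1$. Put $y=(1-b^2)/2$. Since $2c=1+b^2-4\delta y$ and $c-b=\Delta c$,
\begin{equation}\label{eq:first}
(1-b)^2-4\delta y=2\Delta c .
\end{equation}
Moreover $b(1-b)^2\le y^2\le(1-b)^2$, because $b\le\big((1+b)/2\big)^2\le1$. We compare
\eqref{eq:first} with the polynomial
\[
Q(t)=t^2-4\delta t-2\Delta=(t-r)(t+s).
\]
First, $Q(y)\le2\Delta(c-1)\le0$. Hence $y\le r$, which is the lower bound. Next, if $0<b<1$,
\[
b\,Q(y/b)=y^2/b-4\delta y-2\Delta b\ge2\Delta(c-b)\ge0 .
\]
As $y/b+s>0$, we get $y\ge br\ge b^2r$, which is the upper bound. If $b=0$ the upper bound is
trivial. If $b=1$, then $p=1$ and $l\ge1/2$, so $r=0$ and it holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
Choose $K$ so that $S_m=S\cap[m-K,m)$ has at least $L$ points for every $m>K$. For such $m$, let
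$U_m$ be the event that no walk $Z^i$ with $i\in S_m$ visits $m$. By \eqref{eq:hit} and
Lemma~\ref{lem:key}, each of these walks misses $m$ with probability
$1-a_i^{m-i}\le K(1-a_i)\le2Ks_i$. Using the independence of $L$ of them,
\[
\pr(U_m)\le\max_{i\in S_m}(2Ks_i)^L\le(2K)^L\sum_{i\in S_m}s_i^L .
\]
Each $i$ lies in at most $K$ of the sets $S_m$, so $\sum_m\pr(U_m)<\infty$. Fix $N\ge K$ with
$\sum_{m>N}\pr(U_m)\le1/2$. The events $U_m$ do not involve $Z^0$. Hence, with probability at least
$a_0^N/2>0$, the walk $Z^0$ visits $N$ and no $U_m$ with $m>N$ occurs. On this event the particles
at $1,\dots,N$ are activated, and every $m>N$ is visited by some $Z^i$ with $i<m$. By induction on
$m$, all particles are activated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $H_n$ be the event that $Z^n$ visits $0$. The steps have length one, so the starting sites of
the activated particles form an interval containing $0$. Thus infinitely many particles are
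activated only if all are, and
\[
L_0=B_\infty\cap\{H_n\text{ i.o.}\}\quad\text{up to a null set.}
\]
The events $H_n$, $n\ge1$, are independent with $\pr(H_n)=b_n^n$. By the Borel--Cantelli lemmas,
$\{H_n\text{ i.o.}\}$ has probability $0$ if $\sum b_n^n$ converges and probability $1$ otherwise.

It remains to compare the two series. We use Lemma~\ref{lem:key} and the inequality
$\log(1+x)\ge x-x^2$, valid for $|x|\le1/2$. Let $n\ge16$. If $r_n\le n^{-1/2}$, then
\[
e^{-nr_n-2}\le(1-2r_n)^{n/2}\le b_n^n\le(1+2r_n)^{-n/2}\le e^{-nr_n+2}.
\]
If $r_n>n^{-1/2}$, then both $b_n^n$ and $e^{-nr_n}$ are at most
$(1+2n^{-1/2})^{-n/2}\le e^{2-\sqrt n}$, which is summable.
\end{proof}

The remaining statements are specializations. To match the hypotheses of \cite{BMZ}, note that
$r_k\le4\max(\delta_k,0)+\sqrt{2\Delta_k}$, and that $p_k(1-l_k)\le1/2$ implies
$\delta_k\le(1-p_k)(1-l_k)\le\sqrt{\Delta_k}$. With the reflected statement, this gives
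\begin{equation}\label{eq:rs}
\begin{aligned}
r_k&\le4\delta_k\,\ind_{\{p_k(1-l_k)>1/2\}}+6\sqrt{\Delta_k},\\
s_k&\le4(l_k-1/2)\,\ind_{\{p_kl_k>1/2\}}+6\sqrt{\Delta_k}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:immortal}]
Apply Theorem~\ref{th:local} with the gambler's ruin formula $b_n=\min\big(1,l_n/(1-l_n)\big)$.
In case (1) we have $\pr(B_\infty)=1$, since $Z^0$ tends to $+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
The sequence $\{\min\mathcal B_n\}_n$ is unbounded and its increments are bounded above, so $S$ has
bounded gaps. By \eqref{eq:rs}, $\sum_{k\in S}s_k^L<\infty$, and Theorem~\ref{th:global} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
The fraction in \eqref{eq:ext} is the smallest solution of $x=p_n\big(l_n+(1-l_n)x^2\big)$. It
equals $b_n$: for $p_n<1$ there is no other solution in $[0,1]$, and for $p_n=1$ this is the
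gambler's ruin formula. In particular $b_n\le2p_nl_n$, and clearly $b_n\le p_n$. So each of
\eqref{eq:ext}, (2) and (3) gives $\sum b_n^n<\infty$. Under (1), $e^{-nr_n}\le n^{-1-\varepsilon}$
for some $\varepsilon>0$ and all large $n$. In every case Theorem~\ref{th:local} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surv}]
Since $\pr(B_\infty)>0$, by Theorem~\ref{th:local} it suffices to show that $\sum_ke^{-kr_k}$
diverges. Under (1), its terms do not tend to $0$. Under (2), they are at least $1/k$ for all large
$k\in\mathcal O$. Under (3), the terms of the two convergent series tend to $0$, so \eqref{eq:rs}
gives $kr_k\to0$ along $\mathcal O$, and (1) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Let $\gamma=\min(\alpha,\beta/2)$. The larger of $r_n$ and $s_n$ is
$\sqrt{2\Delta_n+4\delta_n^2}+2|\delta_n|$, which is of exact order $n^{-\gamma}$. Hence
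Theorem~\ref{th:global} applies with $S=\N$ and $L>1/\gamma$. Since $r_ns_n=2\Delta_n$, the smaller
of the two is of exact order $n^{-(\beta-\gamma)}$. Thus $r_n$ is of exact order $n^{-\kappa}$, where
$\kappa=\max(\beta-\alpha,\beta/2)$ in case (1) and $\kappa=\min(\alpha,\beta/2)$ in case (2). The
series $\sum e^{-nr_n}$ diverges if and only if $\kappa\ge1$, which is the stated condition in each
case. Theorem~\ref{th:local} completes the proof.
\end{proof}

\end{document}
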